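\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\Pr}{\mathbf{Pr}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\eps}{\varepsilon}

\title{Online Independent Set from a Sample:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit online maximum independent set in the graph sampling model of G\"obel, Hoefer, Kesselheim, Schleiden and V\"ocking, which covers secretary, prophet-inequality and periodic inputs. Their main theorem states that a sample-guided greedy algorithm is $4c^3\rho^2$-competitive. Here $\rho$ is the inductive independence number, and $c\ge1$ bounds the discrepancy between sample and input.

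We prove this theorem from two counting arguments and one observation about independence. The proof does not pass through the optimum of the sample and does not condition on any event. For the same algorithm it gives the better ratio $4c^2\rho^2$, which is tight up to a factor of $2$. As a supplement, we give direct proofs of the upper bound $O(\rho^2\log n)$ and the lower bound $\Omega(\log n/(\log\log n)^2)$ for the weighted problem.
\end{abstract}

\section{Introduction}

When requests for machine time or radio spectrum must be granted or refused on arrival, the granted requests have to form an independent set of a conflict graph that is revealed node by node. On worst-case inputs, every algorithm for this problem has competitive ratio $\Omega(n)$, even on unweighted interval graphs. G\"obel et al.~\cite{GHKSV} showed that a constant ratio becomes possible on many graph classes once the algorithm has seen a random sample that resembles the input.

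Their result concerns graphs $G=(V,E)$ of \emph{inductive independence number} at most $\rho$, where $\rho\ge1$. Such a graph has a linear order $\prec$ in which an independent set contains at most $\rho$ of the later neighbors of any node. For instance, one can take $\rho=1$ for interval graphs and $\rho=5$ for disk graphs. Throughout, ``earlier'' and ``later'' refer to $\prec$ and not to the order of arrival. An independent set that contains a node contains none of its neighbors, so the definition gives the following property.
\begin{equation}\tag{$*$}\label{star}
\text{An independent set has at most $\rho$ members among a node and its later neighbors.}
\end{equation}

\subsection{Description of the models}

Three input models are considered in~\cite{GHKSV}.
\begin{itemize}
\item \emph{Secretary model:} An unknown node-weighted graph of known size arrives in uniformly random order.
\item \emph{Prophet-inequality model:} The graph is known, the node weights are drawn independently from known distributions, and an adversary chooses the order.
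\item \emph{Period model:} In each period, the nodes of a fixed weighted graph appear independently and in adversarial order. The probability of each node is unknown, but changes by a factor of at most $c$ between consecutive periods. Performance is measured in any one period after the first.
\end{itemize}
The \emph{competitive ratio} is $\E[\OPT]/\E[\ALG]$, where $\OPT$ is the maximum weight of an independent set in the input and $\ALG$ is the weight accepted. In the unweighted problem all weights are $0$ or $1$.

\subsection{Our Contribution}

The main theorem of G\"obel et al.\ \cite[Theorem~3]{GHKSV} bounds the ratio of their unweighted algorithm by $4c^3\rho^2$ in a sampling model that subsumes the three models above. The algorithm computes a greedy solution $M_1$ on the sample, uses it to select a set $M_2$ of candidates from the input, thins these to a set $M_3$, and resolves the remaining conflicts.

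The original analysis makes a round trip. It goes from the optimum of the input to the optimum of the sample (their Lemma~2), on to $M_1$ (the offline guarantee for greedy), and back to the input (their Lemma~4, proved with an auxiliary algorithm). It then bounds the conflicts in a separate conditional probability space for each node (their Lemmas~4 and~5).

In Section~\ref{sec:unweighted} we replace the round trip by the deterministic inequality
\[
\OPT\le\rho\,|M_1\cup M_2|
\]
and a one-line coupling. The round trip pays the factor $c$ twice, and this inequality pays it once. We keep the idea from~\cite{GHKSV} of counting the edges inside $M_3$. By attaching each edge to its later endpoint, we bound their number in one unconditional computation. The outcome is the ratio $4c^2\rho^2$ for the unchanged algorithm.

Section~\ref{sec:weighted} is not needed for the main theorem. It reproves the two weighted bounds of~\cite{GHKSV}. The upper bound uses a variant of their algorithm and needs no concentration inequality. The lower bound uses a charging argument in place of their determination of the optimal online policy.

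\subsection{Related Work}

The first two models go back to Dynkin~\cite{Dynkin} and to Krengel and Sucheston~\cite{KS}. The offline greedy algorithm for bounded inductive independence is analyzed in~\cite{AADK,YB}, and Lemma~\ref{lem:opt} adapts its charging argument. Removing one node per edge from a random set is the classical alteration method~\cite{AS}.

Korula and P\'al~\cite{KP} used a greedy solution on a sample to guide online matching, and analyzed it by deferring random decisions along the greedy order. This method was refined by Caramanis et al.~\cite{CDF} and by Kaplan, Naori and Raz~\cite{KNR}. After~\cite{GHKSV}, the last paper is the closest to ours. Its ``active'' nodes correspond to our free nodes, and it also compares the greedy solution on the sample directly with the optimum, in the setting of matchings.

Hoefer and Kodric~\cite{HK} give a related algorithm for weighted independent set under the stronger assumption of bounded local independence. Garg, Kar and Khan~\cite{GKK} obtain high-probability guarantees for geometric objects in random order. Im and Wang~\cite{IW} proved nearly tight logarithmic bounds for weighted intervals in the secretary model. The random threshold in Section~\ref{sec:weighted} follows Babaioff, Immorlica and Kleinberg~\cite{BIK}.

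\section{Graph Sampling Model}

We recall the model of~\cite{GHKSV}. Each node $v$ of a finite graph $G$ draws a \emph{sample weight} $w^S(v)$ and an \emph{input weight} $w^I(v)$, both nonnegative integers of finite mean. There are two assumptions.
\begin{itemize}
\item \emph{Similarity:} For all $v$ and $b>0$, the probabilities $\Pr[w^S(v)=b]$ and $\Pr[w^I(v)=b]$ are within a factor $c$ of each other.
\item \emph{Independence:} The pairs $(w^S(v),w^I(v))$, $v\in V$, are mutually independent. The two weights of one node may be correlated arbitrarily.
\end{itemize}
Let $V^S$ and $V^I$ be the sets of nodes with positive sample weight and positive input weight. The algorithm first receives $G[V^S]$ with its sample weights. The nodes of $V^I$ then arrive in adversarial order. Each reveals its identity, its input weight and its edges to the nodes seen so far, and must be accepted or rejected at once. As in~\cite{GHKSV}, the algorithm uses $c$ and $\rho$ and can compare nodes under $\prec$. Our upper bounds hold even if the adversary sees all random choices before fixing the order.

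\begin{proposition}[\cite{GHKSV}]\label{prop:models}
A ratio of $\gamma(c)$ in the graph sampling model yields the ratios $\gamma(1)$, $\gamma(c)$ and $2\gamma(1)$ in the prophet-inequality, period and secretary model, respectively.
\end{proposition}

\begin{proof}
In the first model, draw the sample from the known distributions. In the second, use the preceding period as the sample. In the third, reject the first $k\sim\mathrm{Bin}(|V|,\frac12)$ arrivals and use them as the sample. Each node then goes to the sample or to the input by an independent fair coin, so in expectation the input retains half the weight of a fixed optimum.
\end{proof}

\section{Unweighted Independent Set}\label{sec:unweighted}

Write $s_v=\Pr[v\in V^S]$ and $p_v=\Pr[v\in V^I]$, so that $s_v\le cp_v$ and $p_v\le cs_v$. Algorithm~\ref{alg:unweighted} is the algorithm of G\"obel et al. Its output $M_4$ is independent by construction.

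\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Unweighted independent set~\cite{GHKSV}}\label{alg:unweighted}
start with $M_1=M_2=M_3=M_4=\emptyset$ and set $q=1/(2c\rho)$\;
\For{$v\in V^S$ in increasing order of $\prec$}{
  \lIf{$v$ has no neighbor in $M_1$}{add $v$ to $M_1$}
}
\For{$v\in V^I$ as it arrives}{
  \lIf{$v$ has no earlier neighbor in $M_1$}{add $v$ to $M_2$}
  \lIf{$v\in M_2$ and a coin with success probability $q$ succeeds}{add $v$ to $M_3$}
  \lIf{$v\in M_3$ and $v$ has no neighbor in $M_4$}{accept $v$ and add it to $M_4$}
}
\end{algorithm}

\begin{theorem}\label{thm:main}
Algorithm~\ref{alg:unweighted} is $4c^2\rho^2$-competitive, and in particular $4c^3\rho^2$-competitive.
\end{theorem}

Toss the coins of all nodes in advance. Call a node $v\in V$ \emph{free} if it has no earlier neighbor in $M_1$. Then $M_1$ consists of the free nodes of $V^S$, and $M_2$ consists of the free nodes of $V^I$. Let $f_v$ be the indicator that $v$ is free, and let $d_v$ be the number of earlier neighbors of $v$ in $M_3$.

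Since $M_1$ is built in the order $\prec$, both $f_v$ and $d_v$ are determined by the weights and coins of the nodes earlier than $v$. Hence \emph{the pair $(f_v,d_v)$ is independent of the weights and the coin of $v$}. Every expectation below is evaluated with this observation.

\begin{lemma}\label{lem:opt}
$\E[\OPT]\le c\rho\,\E|M_2|$.
\end{lemma}

\begin{proof}
Every input node lies in $M_2$ or is a later neighbor of a node in $M_1$. By~\eqref{star},
\begin{equation}\label{eq:cover}
\OPT\le\rho\,|M_1\cup M_2| .
\end{equation}
Neither $\E[\OPT]$ nor $\E|M_2|=\sum_v p_v\E[f_v]$ depends on how $V^S$ and $V^I$ are correlated, because $\OPT$ is a function of $V^I$ and $f_v$ is a function of $V^S$. For this lemma we may therefore assume that $V^S=\{v:\xi_v\le s_v\}$ and $V^I=\{v:\xi_v\le p_v\}$ with independent uniform $\xi_v\in[0,1]$. Then
\[
\E|M_1\cup M_2|=\sum_{v\in V}\max\{s_v,p_v\}\,\E[f_v]\le c\,\E|M_2| . \qedhere
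\]
\end{proof}

\begin{lemma}\label{lem:conflicts}
$\E|M_3\setminus M_4|\le\frac12\,\E|M_3|$.
\end{lemma}

\begin{proof}
Every node of $M_3\setminus M_4$ has an edge to $M_4$. So $|M_3\setminus M_4|$ is at most the number of edges inside $M_3$, which is $\sum_{v\in M_3}d_v$. On the other hand, $\sum_{v\in M_1}d_v\le\rho|M_3|$, since each node of $M_3$ has at most $\rho$ later neighbors in the independent set $M_1$. Thus
\[
\E\sum_{v\in M_3}d_v=\sum_{v\in V}qp_v\,\E[f_vd_v]
\le qc\sum_{v\in V}s_v\,\E[f_vd_v]
=qc\;\E\sum_{v\in M_1}d_v\le\tfrac12\,\E|M_3| . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the two lemmas, $\E|M_4|\ge\frac12\E|M_3|=\frac q2\,\E|M_2|\ge\E[\OPT]/(4c^2\rho^2)$.
\end{proof}

No analysis of this algorithm can gain more than another factor of $2$. Take $G=K_{\rho,\rho}$, and let $u$ be the first node in $\prec$, with $s_u=1$ and $p_u=1/c$. Put the neighbors of $u$ into both $V^S$ and $V^I$, and all other nodes into neither. Then $\OPT=\rho$ and $M_2\subseteq\{u\}$, so $\E|M_4|=q/c$ and the ratio is $2c^2\rho^2$.

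\section{Weighted Independent Set}\label{sec:weighted}

\subsection{Upper Bound}

As in~\cite{GHKSV}, we treat $c$ as a constant and run Algorithm~\ref{alg:unweighted} on the nodes above a random threshold. We compute the threshold from a separate half of the nodes, so that Theorem~\ref{thm:main} applies as it stands to the other half. Let $\eps=1/(c+1)$.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{Weighted independent set}\label{alg:weighted}
assign each node to $A$ or $B$ by an independent fair coin, and let $P=A\cap V^S$\;
follow one of two rules, each with probability $\frac12$:\;
(a) accept only the first arrival in $B$ whose input weight beats the sample weights of all nodes in $P$, breaking ties by $\prec$\;
(b) if $P\ne\emptyset$, let $\beta=\max_{u\in P}w^S(u)$, draw $\tau$ uniformly from the numbers $2^j$, $j\in\mathbb Z$, that lie in $[\eps\beta/(4|P|),\,\beta]$, and run Algorithm~\ref{alg:unweighted} with sample $\{v\in B:w^S(v)\ge\tau\}$ and input $\{v\in B:w^I(v)\ge\tau\}$\;
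\end{algorithm}

\begin{theorem}\label{thm:weighted}
Algorithm~\ref{alg:weighted} is $O(\rho^2\log(n+2))$-competitive, where $n=\E|V^I|$.
\end{theorem}

\begin{proof}
Let $Z$ be $\tau$ times the size of a largest independent set in the input of rule~(b), with $Z=0$ if $P=\emptyset$. Fixing $A$, the sample weights on $A$, and $\tau$ does not affect the weights on $B$. Summing the similarity condition over $b\ge\tau$ then shows that Theorem~\ref{thm:main} applies. Hence rule~(b) earns at least $\E[Z]/(4c^2\rho^2)$ in expectation.

Now condition instead on the weights $\hat w$ that equal $w^S$ on $A$ and $w^I$ on $B$. Let $U=\{v:\hat w(v)>0\}$ and $N=|U|$. Let $J\subseteq U$ be a heaviest independent set under $\hat w$, and let $X=\hat w(J)$. Suppose $N\ge1$, and let $v^*$ be the heaviest node of $U$, with ties broken as in rule~(a), and $W=\hat w(v^*)$. By Bayes' rule and similarity, the nodes of $U$ lie in $A$ independently, with probabilities in $[\eps,1-\eps]$. Moreover, $P=A\cap U$.

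Rule~(a) accepts $v^*$ if $v^*\in B$ and the second-heaviest node of $U$, if there is one, lies in $A$. So it earns at least $\eps^2W$ in expectation.

For rule~(b), consider $v\in J\setminus\{v^*\}$ with $\hat w(v)\ge W/N$. By Markov's inequality applied to the number of nodes in $B$, at least an $\eps/2$ fraction of $U\setminus\{v,v^*\}$ lies in $A$ with probability at least $\eps/2$. So with probability at least $\eps^3/2$ we have $v\in B$, $v^*\in A$ and $|P|\ge\eps N/2$. In this event the interval for $\tau$ contains $[W/(2N),W]$, and it contains at most $L=1+\log_2(4N/\eps)$ powers of two. Thus $\hat w(v)/2<\tau\le\hat w(v)$ with probability at least $1/L$. Since $Z\ge\tau\,|\{v\in J\cap B:\hat w(v)\ge\tau\}|$, each such $v$ contributes at least $\eps^3\hat w(v)/(4L)$ to $\E[Z\mid\hat w]$.

The remaining nodes of $J$ weigh at most $2W$ in total, which rule~(a) covers up to a constant factor. Averaging over $\hat w$ gives
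\begin{equation}\label{eq:weighted}
\E[\ALG]=\Omega(\rho^{-2})\cdot\E\bigl[X/\log(N+2)\bigr].
\end{equation}

It remains to replace $N$ by $n$. Let $\nu=\E[N]\le cn$ and $Y=\sum_v\hat w(v)$, so that $Y/N\le X\le Y$ when $N\ge1$. The count $N_v=|U\setminus\{v\}|$ is independent of $\hat w(v)$, and $N=1+N_v$ whenever $\hat w(v)>0$. Using Jensen's inequality for the second estimate, we obtain
\[
\E[XN]\le\sum_v\E[\hat w(v)(1+N_v)]\le(1+\nu)\,\E[Y],
\qquad
\E[X]\ge\sum_v\E\Bigl[\frac{\hat w(v)}{1+N_v}\Bigr]\ge\frac{\E[Y]}{1+\nu}.
\]
Hence $\E[XN]\le(1+\nu)^2\,\E[X]$, and the outcomes with $N\le2(1+\nu)^2$ carry at least half of $\E[X]$. Finally, $\E[X]\ge\E[\OPT]/2$, because each node of an optimum for $w^I$ lies in $B$ with probability $\frac12$. The theorem follows from~\eqref{eq:weighted}.
\end{proof}

\subsection{Lower Bound}

The following instance is that of~\cite{GHKSV}, with slightly different parameters.

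\begin{theorem}\label{thm:lower}
For weighted interval graphs with $n$ nodes, every algorithm has competitive ratio $\Omega(\log n/(\log\log n)^2)$, in both the secretary and the prophet-inequality model.
\end{theorem}

\begin{proof}
Take a complete $h^2$-ary tree with $h$ levels and $D$ leaves, where $h=\Theta(\log n/\log\log n)$, and join every node to all its ancestors. This is the graph of a nested family of intervals. Pad it to $n$ nodes with isolated nodes of weight $0$. Let $\ell(v)$ be the number of root-to-leaf paths through $v$. Independently, each tree node $v$ has weight $\ell(v)$ with probability $1/h$, and weight $0$ otherwise. The positive nodes without a positive proper ancestor form an independent set. Its weight is the number of paths that contain a positive node, so $\E[\OPT]\ge(1-1/e)D$.

Present the nodes in random order to an algorithm that knows the graph and the distributions. Call a node \emph{alive} while it is undecided and has no accepted neighbor. Suppose that the algorithm accepts a node $v$ of positive weight. There are two cases.

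If $v$ has a proper ancestor $u$ that is alive, charge $\ell(v)\le\ell(u)/h^2$ to $u$. Accepting $v$ kills $u$, so no node is charged twice. Since $\sum_u\ell(u)=hD$, these charges total at most $D/h$.

Otherwise $v$ is the highest alive node on each of the $\ell(v)$ paths through it, and we charge $1$ to each of these paths. Fix a path, and consider the next arrival on it when $k$ of its nodes are outstanding. The arriving node is uniform among these $k$, whereas the highest alive node is determined by the past. So the path is charged with probability at most $1/(kh)$. Summing over $k\le h$ and all paths, these charges total at most $D(1+\ln h)/h$ in expectation.

Thus $\E[\ALG]\le D(2+\ln h)/h$, and the ratio is $\Omega(h/\log h)$. By averaging, we may fix the weights for the secretary model, or the order for the prophet-inequality model.
\end{proof}

\section{Conclusion}

The main theorem rests on using inductive independence twice, once for the optimum and once for the greedy solution on the sample. Because the proof never compares two optima, it also needs little independence. Suppose only that similarity holds for each node conditionally on the weights of all earlier nodes. Lemma~\ref{lem:conflicts} then holds with these conditional probabilities in place of $s_v$ and $p_v$, inside the expectations. In the same way $\E|M_1|\le c\,\E|M_2|$, so~\eqref{eq:cover} gives the ratio $4c(c+1)\rho^2$ without any coupling.

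The example in Section~\ref{sec:unweighted} shows that a ratio of $o(\rho^2)$ would require a different algorithm. We do not know whether $O(\rho)$ is achievable in the graph sampling model.

\end{document}
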